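\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\CIc}{\mathcal{C}_c^{\infty}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Fredholm conditions via slices]{Fredholm conditions for invariant
operators via the Fourier transform on slices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $P$ be a classical pseudodifferential operator on a closed manifold
that commutes with a compact Lie group $G$. We give a short proof of the
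theorem of Baldare, C\^ome, and Nistor that $P$ is Fredholm on the
$\alpha$-isotypical component exactly when it is transversally
$\alpha$-elliptic. The proof replaces $C^*$-algebras and their primitive
ideals by Plancherel's formula on a slice, and it treats all orbits alike.
The printed definition of transversal $\alpha$-ellipticity needs a
correction, which the original proof uses tacitly. Without it the
condition is still sufficient, but an example shows that it is not always
necessary.
\end{abstract}

\maketitle

\section{Introduction}

We fix a compact Lie group $G$ acting by isometries on a closed Riemannian
manifold $M$, two equivariant Hermitian vector bundles $E_0, E_1 \to M$,
and an irreducible unitary representation $\alpha \in \widehat G$. An
invariant classical pseudodifferential operator
$P \in \psi^m(M; E_0, E_1)^G$ preserves isotypical components, and so
restricts to
\begin{equation}\label{eq.restriction}
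  \pi_\alpha(P) : H^s(M; E_0)_\alpha \to H^{s-m}(M; E_1)_\alpha .
\end{equation}
Baldare, C\^ome, and Nistor \cite{BCN} characterized the Fredholm property
of $\pi_\alpha(P)$ by a condition on the principal symbol $\sigma_m(P)$.
The purpose of this note is to prove their theorem by a direct argument.

The statement requires some notation. We write $T_G^*M$ for the set of
covectors that annihilate the tangent spaces of the orbits, and $S_G^*M$
for its subset of unit covectors. The isotropy group $G_\xi$ of
$\xi \in T^*_xM$ acts on the fibers $E_{i\xi} := E_{ix}$, and
$\sigma_m(P)(\xi)$ commutes with it. Put $E := E_0 \oplus E_1$. On the set
\begin{equation*}
  \Omega_M(E) := \{ (\xi, \rho) \mid \xi \in S_G^*M,\
  \rho \in \widehat G_\xi,\ E_{\xi\rho} \neq 0 \}
\end{equation*}
one defines the \emph{$G$-principal symbol} by restriction to isotypical
components:
\begin{equation*}
  \sigma_m^G(P)(\xi, \rho) := \pi_\rho\big(\sigma_m(P)(\xi)\big) :
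  E_{0\xi\rho} \to E_{1\xi\rho}.
\end{equation*}
The group $G$ acts on $\Omega_M(E)$ by $g(\xi,\rho) = (g\xi, g\cdot\rho)$,
where $(g \cdot \rho)(h) = \rho(g^{-1}hg)$.

Suppose that $M/G$ is connected; otherwise, the definitions below are to
be applied over each of its components. Choose a \emph{minimal isotropy
group} $K$. By the principal orbit theorem \cite[Section IV.3]{Bredon},
the set $M_{(K)}$ of points with isotropy conjugate to $K$ is open and
dense. We put
\begin{equation}\label{eq.Omega}
\begin{gathered}
  C := \text{the closure of }\ C_0 := \{ \xi \in S_G^*M \mid G_\xi = K \},\\
  \Omega_M^\alpha := \{ (\xi, \rho) \in \Omega_M(E) \mid \exists g \in G,\
  g\xi \in C \text{ and } \Hom_K(\alpha, g \cdot \rho) \neq 0 \}.
\end{gathered}
\end{equation}
This makes sense because $K$ fixes every element of $C$.

\begin{definition}\label{def.elliptic}
The operator $P$ is \emph{transversally $\alpha$-elliptic} if
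$\sigma_m^G(P)$ is invertible at every point of $\Omega_M^\alpha$.
\end{definition}

\begin{theorem}\label{thm.main}
For $m, s \in \RR$ and $P \in \psi^m(M; E_0, E_1)^G$, the following are
equivalent.
\begin{enumerate}[\rm (i)]
\item The operator $\pi_\alpha(P)$ of Equation \eqref{eq.restriction} is
Fredholm.
\item The maps
\begin{equation*}
  \sigma_m(P)(\xi) \otimes 1 : (E_{0\xi} \otimes \alpha^*)^{G_\xi} \to
  (E_{1\xi} \otimes \alpha^*)^{G_\xi}, \qquad \xi \in S_G^*M,
\end{equation*}
are invertible, and their inverses are uniformly bounded.
\item $P$ is transversally $\alpha$-elliptic.
\end{enumerate}
\end{theorem}

The equivalence of (i) and (iii) is \cite[Theorem 1.2]{BCN}, \emph{with
one correction}. Where Equation \eqref{eq.Omega} asks that $g\xi \in C$,
the definition printed in \cite{BCN} asks only that $K \subset G_{g\xi}$.
(We refer throughout to the arXiv version.) The stronger requirement is
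used tacitly in the proof of \cite[Lemma 3.4(i)]{BCN}, where a covector
fixed by $K$ is treated as a limit of covectors with isotropy exactly $K$.
With the printed definition, Fredholmness does not imply ellipticity
(Example \ref{ex.counter}). Nothing is lost by the correction. Theorem
\ref{thm.main} implies that the printed condition is always sufficient,
and that it is necessary whenever the two definitions give the same set,
for instance when $K$ is normal. If the sets differ and $E_0 = E_1$, the
printed statement is false (Proposition \ref{prop.printed}).

The Fredholm property of $\pi_\alpha(P)$ for transversally elliptic $P$ is
due to Atiyah and Singer \cite{Atiyah}. Necessary and sufficient
conditions were studied for finite groups in \cite{BCLN1, BCLN2}; see
\cite{BSS} for a recent application. For compact Lie groups, the only
earlier proof known to us is that of \cite{BCN}. It locates the symbol
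algebra of $\pi_\alpha(P)$ in a primitive ideal spectrum, first over
$M_{(K)}$, and then over the singular orbits by constructing operators
that annihilate the invariant sections. The equivariant form of
Simonenko's local principle \cite{Simonenko} in \cite{Baldare, BCLN2}
gives a further criterion, but \cite{Baldare} quotes \cite{BCN} for the
link with the symbol.

Our proof rests on one remark. An invariant section is an equivariant
function $f$ on a slice. Its Fourier transform is again equivariant, so
\emph{$\widehat f(\xi)$ is fixed by $G_\xi$}. Condition (ii) is therefore
just what is needed in the classical argument by frozen coefficients,
familiar from G\aa rding's inequality. For the converse we use oscillatory
testing, as \cite{BCN} does on principal orbits, but with the distance to
an orbit as phase, which works for every orbit. Thus the equivalence of
(i) and (ii) does not involve $K$ at all. The equivalence of (ii) and
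(iii) is linear algebra and compactness. The reductions to $m=0$ and
$\alpha = \one$ are those of \cite{BCLN1, BCN}. Ellipticity was expressed
through $K$-fixed vectors in \cite{Baldare, BCLN2}, and the set $C$ is an
analogue of the core of a $G$-manifold of Grove and Searle \cite{GS}.

\section{Background material}\label{sec.background}

We list here the standard facts on which the proof depends. No result of
\cite{Baldare, BCLN1, BCLN2, BCN} is used.

\subsection{Slices}\label{ssec.slices}
Let $x \in M$, $H := G_x$, and $V := (T_G^*M)_x$. The metric identifies
$V$ with the normal space of the orbit, and $H$ acts on it orthogonally.
Let $B \subset V$ be a small open ball centered at $0$. By the slice
theorem \cite[Section VI.2]{Bredon}, the map $[g, v] \mapsto g \exp_x(v)$
identifies $G \times_H B$ with an open neighborhood $W$ of $Gx$. Radial
parallel transport for an invariant connection identifies $E_i|_W$ with
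$G \times_H (B \times E_{ix})$. Smooth invariant sections $u$ over $W$ then
correspond to smooth maps
\begin{equation}\label{eq.equivariant}
  f : B \to E_{ix}, \qquad f(hv) = h f(v) \quad (h \in H).
\end{equation}
In particular, every $\eta \in E_{ix}^{G_x}$ is the value at $x$ of a
smooth invariant section on $M$: take for $f$ the product of $\eta$ and a
radial cut-off function.

Let $\mathfrak m$ be a complement of $\operatorname{Lie}(H)$ in
$\operatorname{Lie}(G)$. The map $z = (t, v) \mapsto [\exp t, v]$, for
small $t \in \mathfrak m$ and $v \in B$, gives a chart centered at $x$ in
which the bundles are trivialized. We call it the \emph{slice chart} and
write $\zeta = (\tau, \xi)$ for the dual variables. In this chart:
\begin{itemize}
\item invariant sections have the form $u(t, v) = f(v)$, with $f$ as in
\eqref{eq.equivariant};
\item the covector $\xi \in V$ has coordinates $(0, \xi)$;
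\item the point $(0, r\xi)$, for small $r > 0$, has isotropy group
$H_\xi = G_\xi$.
\end{itemize}

\begin{lemma}\label{lemma.core}
If $M/G$ is connected, then $C$ is compact and $GC = S_G^*M$.
\end{lemma}

\begin{proof}
The set $S_G^*M$ is closed in $S^*M$, so $C$ and $GC$ are compact subsets
of it. Since $M_{(K)}$ is dense and invariant, $H_v$ is conjugate in $G$
to $K$ for a dense set of $v \in B$. By scaling, the same holds on the
unit sphere of $V$. Hence $GC_0$ is dense in $S_G^*M$.
\end{proof}

\subsection{Operators}\label{ssec.operators}
We use the symbol calculus, the $L^2$-boundedness of operators of order
zero, and the compactness of operators of negative order (with compactly
supported kernels, in a chart). We also use oscillatory testing in the
following form. Let $Q$ have order zero, let $\varphi$ be a smooth real
function without critical points on an open set $O \subset M$, and let $u$
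be a smooth section with compact support in $O$. Then, in $L^2$ and as
$n \to +\infty$,
\begin{equation}\label{eq.testing}
  e^{in\varphi} u \rightharpoonup 0 \quad \text{and} \quad
  \big\| Q(e^{in\varphi} u) - e^{in\varphi} \sigma_0(Q)(d\varphi) u \big\|
  \to 0,
\end{equation}
where $\rightharpoonup$ denotes weak convergence. For all this, see
\cite{Hormander65} and \cite[Section 18.1]{Hormander3}.

A bounded operator $T$ between Hilbert spaces is \emph{left Fredholm} if
it has closed range and finite dimensional kernel. It is Fredholm exactly
when $T$ and $T^*$ are left Fredholm. If $T$ is left Fredholm, it is
bounded below by some $c > 0$ on $(\ker T)^\perp$. The projection onto
$\ker T$ is compact, so
\begin{equation}\label{eq.weyl}
  \|T u_n\| \ge c \|u_n\| - o(1) \quad \text{whenever }
  u_n \rightharpoonup 0 .
\end{equation}
If $T$ is not left Fredholm, it is not bounded below on any closed
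subspace of finite codimension. Induction then gives an orthonormal
sequence $u_n$ with $T u_n \to 0$.

\section{Fourier transforms and the proof of the main theorem}

In the next two subsections, $P \in \psi^0(M; E_0, E_1)^G$,
$\sigma := \sigma_0(P)$, and $\pi_\one(P)$ is the restriction of $P$ to the
invariant $L^2$-sections. We show that $\pi_\one(P)$ is left Fredholm
exactly when there is $c > 0$ such that
\begin{equation}\label{eq.lower}
  |\sigma(\xi) \eta| \ge c |\eta| \quad \text{for all }
  \xi \in S_G^*M \text{ and } \eta \in E_{0\xi}^{G_\xi}.
\end{equation}

\subsection{Calculation with a radial phase}

\begin{proposition}\label{prop.necessary}
If $\pi_\one(P)$ is left Fredholm, then \eqref{eq.lower} holds for some
$c>0$.
\end{proposition}

\begin{proof}
Take $c$ from Equation \eqref{eq.weyl}. Fix $\xi \in (S_G^*M)_x$ and
$\eta \in E_{0x}^{G_\xi}$, and use the slice chart at $x$. The function
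$\varphi([g, v]) := |v|$ is smooth, invariant, and without critical points
on $O := W \smallsetminus Gx$. Let $u$ be a smooth invariant section of
$E_0$ and let $\beta \in \CIc(O; \RR)^G$. Applying \eqref{eq.testing} and
\eqref{eq.weyl} to the invariant sections $e^{in\varphi} \beta u$ gives
\begin{equation*}
  \int_O \beta^2 \big( |\sigma(d\varphi) u|^2 - c^2 |u|^2 \big) \ge 0 .
\end{equation*}
The function in parentheses is continuous and invariant, and $\beta$ is
arbitrary. Hence $|\sigma(d\varphi) u| \ge c |u|$ everywhere on $O$.

For small $r>0$, the point $x_r := (0, r\xi)$ has isotropy group $G_\xi$.
So $\eta$, viewed in the fiber over $x_r$, is the value there of a smooth
invariant section $u$. Moreover, $d\varphi(x_r) = (0, \xi)$. Therefore
\begin{equation*}
  |\sigma(x_r; 0, \xi) \eta|_{x_r} \ge c |\eta|_{x_r},
\end{equation*}
and we let $r \to 0$.
\end{proof}

\subsection{Calculation with frozen coefficients}

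\begin{proposition}\label{prop.sufficient}
If \eqref{eq.lower} holds for some $c > 0$, then $\pi_\one(P)$ is left
Fredholm.
\end{proposition}

\begin{proof}
Let $u_n \in L^2(M; E_0)^G$ satisfy $u_n \rightharpoonup 0$ and
$P u_n \to 0$. By Subsection \ref{ssec.operators}, it is enough to show
that $u_n \to 0$. As $M$ is compact, it is enough to show this in $L^2$ of
a neighborhood of each point $x$. By density, we may take the $u_n$ to be
smooth. We may also suppose that $V \neq 0$, since otherwise the invariant
sections over $W$ form a finite dimensional space. We work in the slice
chart at $x$, with Lebesgue measure, the inner product of $E_{0x}$, and
the unitary Fourier transform.

\smallskip
\emph{Step 1: freezing.}
Let $A := P^*P$, formed on $M$. Let
$a(\zeta) := \sigma(\zeta)^* \sigma(\zeta)$, $0 \ne \zeta \in T_x^*M$, be
its principal symbol at $x$, and let $a(D)$ be the associated Fourier
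multiplier. Choose a real cut-off function $\theta$ in the chart, equal to
$1$ near $0$. Then $Q := \theta (A - a(D)) \theta$ is a classical operator
of order zero, because the part of $a$ near $\zeta = 0$ contributes a
smooth kernel. Its principal symbol vanishes at $z = 0$. Applying Taylor's
formula to this symbol, we obtain $Q = \sum_j Q_j z_j + R$, with $Q_j$
bounded and $R$ compact. So there is a small ball
$U \subset \{\theta = 1\}$ centered at $0$ such that every $w \in L^2$
supported in $U$ satisfies
\begin{equation}\label{eq.frozen}
  \langle a(D) w, w \rangle \le |\langle A w, w \rangle|
  + \frac{c^2}{2} \|w\|^2 + \|R w\| \, \|w\| .
\end{equation}

\smallskip
\emph{Step 2: localization.}
Choose $\phi(t, v) = \chi(t) \beta(v)$ in $\CIc(U)$, with $\phi(0) \ne 0$,
$\|\chi\|_{L^2} = 1$, and $\beta$ radial. Then
\begin{equation*}
  w_n := \phi u_n = \chi(t) f_n(v),
\end{equation*}
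where the $f_n : V \to E_{0x}$ are $H$-equivariant and supported in $B$.
We have $w_n \rightharpoonup 0$, hence $f_n \rightharpoonup 0$, and
$\|w_n\| = \|f_n\|$ is bounded. Since $R$ and $[A, \phi]$ are compact, both
$R w_n$ and $A w_n = \phi A u_n + [A, \phi] u_n$ tend to $0$. Equation
\eqref{eq.frozen} thus gives
\begin{equation}\label{eq.above}
  \langle a(D) w_n, w_n \rangle \le \frac{c^2}{2} \|f_n\|^2 + o(1).
\end{equation}

\smallskip
\emph{Step 3: Plancherel's formula.}
As $H$ acts orthogonally on $V$, we have
$\widehat f_n(h\xi) = h \widehat f_n(\xi)$ for $h \in H$. Hence
$\widehat f_n(\xi)$ is fixed by $G_\xi$, and \eqref{eq.lower} gives, by
homogeneity,
\begin{equation*}
  \langle a(0, \xi) \widehat f_n(\xi), \widehat f_n(\xi) \rangle
  \ge c^2 |\widehat f_n(\xi)|^2, \qquad 0 \neq \xi \in V .
\end{equation*}
Since $\widehat w_n(\tau, \xi) = \widehat\chi(\tau) \widehat f_n(\xi)$, it
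follows that
\begin{equation}\label{eq.below}
  \langle a(D) w_n, w_n \rangle \ge c^2 \|f_n\|^2
  - \int_V \delta(\xi) |\widehat f_n(\xi)|^2 \, d\xi ,
\end{equation}
where
\begin{equation*}
  \delta(\xi) := \int_{\mathfrak m^*} |\widehat\chi(\tau)|^2 \,
  \| a(\tau, \xi) - a(0, \xi) \| \, d\tau .
\end{equation*}
(If $\mathfrak m = 0$, then $\chi = 1$ and $\delta = 0$.) The function
$\delta$ is bounded. It tends to $0$ as $|\xi| \to \infty$ by dominated
convergence, because $a(\tau, \xi) = a(\tau/|\xi|, \xi/|\xi|)$ and $a$ is
uniformly continuous near the unit sphere. On the other hand,
$\widehat f_n \to 0$ pointwise and boundedly, because
$f_n \rightharpoonup 0$ in $L^2(B)$. So $\widehat f_n \to 0$ in $L^2$ of
every ball. Since $\|\widehat f_n\|$ is bounded, the integral in
\eqref{eq.below} tends to $0$.

Comparing \eqref{eq.above} with \eqref{eq.below}, we get
$\|\phi u_n\| = \|f_n\| \to 0$, as required.
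\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}
From now on, let $F_i := E_i \otimes \alpha^*$ and
$\sigma := \sigma_m(P) \otimes 1$.

\begin{proof}[Equivalence of {\rm (i)} and {\rm (ii)}]
Evaluation identifies $H^s(M; F_i)^G \otimes \alpha$ with
$H^s(M; E_i)_\alpha$. It turns $\pi_\alpha(P)$ into a sum of $\dim \alpha$
copies of $\pi_\one(P \otimes 1)$. Let
$\Lambda_i := (1 + \nabla^* \nabla)^{1/2}$, for an invariant metric
connection $\nabla$ on $F_i$. For real $r$, the power $\Lambda_i^r$ is an
invariant, invertible classical operator of order $r$ with principal
symbol $|\xi|^r$ \cite{Seeley}. Thus
\begin{equation*}
  P_0 := \Lambda_1^{s-m} (P \otimes 1) \Lambda_0^{-s}
  \in \psi^0(M; F_0, F_1)^G
\end{equation*}
has symbol $\sigma$ on $S^*M$, and (i) holds exactly when $\pi_\one(P_0)$
and its adjoint $\pi_\one(P_0^*)$ are left Fredholm. By Propositions
\ref{prop.necessary} and \ref{prop.sufficient}, this means that the maps
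$\sigma(\xi) : F_{0\xi}^{G_\xi} \to F_{1\xi}^{G_\xi}$ and their adjoints
are bounded below, uniformly in $\xi \in S_G^*M$. This is (ii).
\end{proof}

\begin{proof}[Equivalence of {\rm (ii)} and {\rm (iii)}]
Both conditions can be checked over each of the finitely many components
of $M/G$, so we suppose that $M/G$ is connected. We show that both are
equivalent to the following statement:
\begin{equation}\label{eq.core}
  \sigma(\xi) : F_{0\xi}^K \to F_{1\xi}^K
  \ \text{ is invertible for every } \xi \in C .
\end{equation}
The spaces $F_{i\xi}^K$ form vector bundles over $C$, being the ranges of
the continuous family of projections $\int_K k \, dk$.

Suppose (ii). On $C_0$ we have $G_\xi = K$, so there the maps in
\eqref{eq.core} and their adjoints are uniformly bounded below. These
bounds extend by continuity to $C$, which gives \eqref{eq.core}.
Conversely, suppose \eqref{eq.core}. Since $C$ is compact, $\sigma(\xi)$
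and $\sigma(\xi)^*$ are bounded below on the $K$-fixed vectors, uniformly
in $\xi \in C$. These vectors include the $G_\xi$-fixed ones. Condition
(ii) follows by invariance, since $GC = S_G^*M$ (Lemma \ref{lemma.core}).

Finally, for $\xi \in C$, decomposing $E_{i\xi}$ under $G_\xi$ gives
\begin{equation*}
  F_{i\xi}^K = \Hom_K(\alpha, E_{i\xi}) \cong
  \bigoplus_{\rho \in \widehat G_\xi}
  \Hom_K(\alpha, \rho) \otimes \Hom_{G_\xi}(\rho, E_{i\xi}).
\end{equation*}
The map $\sigma(\xi)$ acts on the second factor of each summand, and it is
invertible on that factor exactly when $\pi_\rho(\sigma_m(P)(\xi))$ is.
Hence \eqref{eq.core} says that $\sigma_m^G(P)$ is invertible at all
$(\xi,\rho) \in \Omega_M(E)$ with $\xi \in C$ and
$\Hom_K(\alpha, \rho) \neq 0$. The $G$-translates of these pairs form
$\Omega_M^\alpha$, so this is (iii).
\end{proof}

\subsection{Comparison with the printed definition}
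The proof of Theorem \ref{thm.main} is complete, and it remains to justify
the correction. Let $\widetilde\Omega_M^\alpha \supset \Omega_M^\alpha$ be
the set obtained by writing $K \subset G_{g\xi}$ instead of $g\xi \in C$
in Equation \eqref{eq.Omega}. Read literally, \cite[Theorem 1.2]{BCN}
states that
\begin{equation}\label{eq.printed}
  \pi_\alpha(P) \text{ is Fredholm} \iff
  \sigma_m^G(P) \text{ is invertible on } \widetilde\Omega_M^\alpha .
\end{equation}

\begin{proposition}\label{prop.printed}
Suppose that $M/G$ is connected.
\begin{enumerate}[\rm (i)]
\item The implication $\Leftarrow$ in \eqref{eq.printed} always holds. Both
implications hold if $\widetilde\Omega_M^\alpha = \Omega_M^\alpha$.
\item The two sets are equal if, for each $\xi \in S_G^*M$, the
$G$-conjugates of $K$ contained in $G_\xi$ are conjugate in $G_\xi$. In
particular, they are equal if $K$ is normal.
\item If the two sets differ and $E_0 = E_1$, then \eqref{eq.printed}
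fails for some $P$ of order zero.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) This follows at once from Theorem \ref{thm.main}.

(ii) It suffices to show that every $\xi \in S_G^*M$ fixed by $K$ lies in
$C$. Choose $g$ with $g\xi \in C$. Then $g^{-1} K g \subset G_\xi$, so
$g^{-1} K g = h K h^{-1}$ for some $h \in G_\xi$. The element $gh$
normalizes $K$, hence preserves $C$, and $gh\xi = g\xi \in C$. Thus
$\xi \in C$.

(iii) Let $(\xi, \rho) \in \widetilde\Omega_M^\alpha \smallsetminus
\Omega_M^\alpha$ and let $p$ be the orthogonal projection of $E_{0\xi}$ onto
$E_{0\xi\rho}$. Apply Subsection \ref{ssec.slices} to the $G$-manifold
$S^*M$ at $\xi$. Let $\beta$ be a radial cut-off function on the slice that
takes the value $1$ at $0$ and nowhere else. Then $1 - \beta p$ extends to
a smooth invariant symbol on $S^*M$, equal to $1$ outside the tube.
Quantizing it and averaging over $G$, we get an invariant operator $P$ such
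that $\sigma_0^G(P)$ fails to be invertible exactly on the orbit of
$(\xi, \rho)$. This orbit misses the invariant set $\Omega_M^\alpha$, so
$\pi_\alpha(P)$ is Fredholm.
\end{proof}

The two sets can differ even when $G$ and $M$ are connected. The following
example is independent of Theorem \ref{thm.main}.

\begin{example}\label{ex.counter}
Let $G = SO(3)$ and $\alpha = \one$. Let $H$ be the group of the four
diagonal matrices $h = \diag(h_1, h_2, h_3)$ in $G$, acting on $S^2$ by
$h \cdot y = (h_1 y_1, y_2, y_3)$. Let $\rho$ be the character
$h \mapsto h_2$, and put
\begin{equation*}
  M := G \times_H S^2, \qquad L := G \times_H (S^2 \times \CC_\rho).
\end{equation*}
A minimal isotropy group is $K = \{1, \diag(1, -1, -1)\}$. Its nontrivial
element acts trivially on $S^2$ and by $-1$ on $\CC_\rho$, so $L$ has no
nonzero invariant sections. Take $E_0 = E_1 = L \oplus \CC$ and
$P = 0 \oplus 1$. Then $\pi_\one(P)$ is the identity, and hence Fredholm.

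The function $y_3$ descends to an invariant function on $M$. Its
normalized differential at the point $[1, (0, 1, 0)]$ is a covector
$\xi \in S_G^*M$ with $G_\xi = H$. The map $\sigma_0^G(P)(\xi, \rho)$ is
the zero endomorphism of the line $L_\xi$. A suitable cyclic permutation
matrix $g \in G$ normalizes $H$ and satisfies $g^{-1} K g = \ker \rho$.
Thus $K \subset G_{g\xi}$ and $g \cdot \rho$ is trivial on $K$. So
$(\xi, \rho) \in \widetilde\Omega_M^{\one}$, and \eqref{eq.printed} fails.
\end{example}

\begin{thebibliography}{99}

\bibitem{Atiyah}
M.~F. Atiyah, \emph{Elliptic operators and compact groups}, Lecture Notes
in Math. 401, Springer, 1974.

\bibitem{Baldare}
A.~Baldare, \emph{A general Simonenko local principle and Fredholm
condition for isotypical components}, arXiv:2109.06173.

\bibitem{BCLN1}
A.~Baldare, R.~C\^ome, M.~Lesch, and V.~Nistor, \emph{Fredholm conditions
for invariant operators: finite abelian groups and boundary value
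problems}, arXiv:1911.02070.

\bibitem{BCLN2}
A.~Baldare, R.~C\^ome, M.~Lesch, and V.~Nistor, \emph{Fredholm conditions
and index for restrictions of invariant pseudodifferential operators to
isotypical components}, arXiv:2004.01543.

\bibitem{BCN}
A.~Baldare, R.~C\^ome, and V.~Nistor, \emph{Fredholm conditions for
operators invariant with respect to compact Lie group actions}, C. R.
Math. Acad. Sci. Paris \textbf{359} (2021), no.~9, 1135--1143;
arXiv:2012.03944.

\bibitem{BSS}
A.~Baldare, A.~Yu. Savin, and E.~Schrohe, \emph{Fredholm criteria for
$G$-pseudodifferential operators}, arXiv:2605.14778.

\bibitem{Bredon}
G.~E. Bredon, \emph{Introduction to compact transformation groups},
Academic Press, 1972.

\bibitem{GS}
K.~Grove and C.~Searle, \emph{Global $G$-manifold reductions and
resolutions}, Ann. Global Anal. Geom. \textbf{18} (2000), 437--446;
arXiv:1207.4423.

\bibitem{Hormander65}
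L.~H\"ormander, \emph{Pseudo-differential operators}, Comm. Pure Appl.
Math. \textbf{18} (1965), 501--517.

\bibitem{Hormander3}
L.~H\"ormander, \emph{The analysis of linear partial differential
operators III}, Springer, 1985.

\bibitem{Seeley}
R.~T. Seeley, \emph{Complex powers of an elliptic operator}, Singular
integrals, Proc. Sympos. Pure Math. 10, Amer. Math. Soc., 1967, 288--307.

\bibitem{Simonenko}
I.~B. Simonenko, \emph{A new general method of investigating linear
operator equations of singular integral equation type. I}, Izv. Akad. Nauk
SSSR Ser. Mat. \textbf{29} (1965), 567--586.

\end{thebibliography}

\end{document}
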